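\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ber}{Ber}
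\DeclareMathOperator{\Kap}{Kap}
\DeclareMathOperator{\pbw}{pbw}
\DeclareMathOperator{\HH}{HH}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\smooth}[1]{C^{\infty}(#1)}
\newcommand{\lf}{\mathrm{lf}}

\title{Atiyah class of DG manifolds of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the weak equivalences of Behrend--Liao--Xu to differential graded (DG) manifolds of arbitrary amplitude, by a condition on tangent complexes and a condition on the leaves of the classical locus. We show that they preserve the Atiyah class, the Todd class and the Kapranov $L_\infty[1]$ algebra. This removes the positivity hypothesis from a theorem of Seol. As an application, the Hochschild cochains of both the first and the second kind are invariant as brace algebras.
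\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the homotopy invariance of the Atiyah and Todd classes of DG manifolds whose coordinates may have any degrees.

A DG manifold $(\cM,Q)$ is a $\ZZ$-graded manifold with a square-zero vector field $Q$ of degree $+1$. Those of \emph{positive amplitude} have no functions of positive degree and model derived manifolds~\cite{BLX1}. Those of \emph{negative amplitude} have no functions of negative degree, and include Lie algebras, foliations and Lie $n$-algebroids. Both signs occur in the BRST description of an equation modulo its symmetries.

The Atiyah class goes back to~\cite{At}, and was defined for DG manifolds by Mehta, Sti\'enon and Xu~\cite{MSX}. It obstructs the existence of a $Q$-invariant affine connection. As in Kapranov's work on complex manifolds~\cite{Ka}, it is the binary bracket of an $L_\infty[1]$ algebra~\cite{MSX,SSX,BSSX}. It also determines the Todd class, which is the correction term in the Duflo--Kontsevich-type theorem~\cite{LSX}.

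In positive amplitude, Behrend, Liao and Xu~\cite{BLX1} call a morphism a weak equivalence if it is bijective on classical loci and a quasi-isomorphism on tangent complexes. Seol~\cite{Se} proved that such morphisms preserve the Atiyah and Todd classes, and mentions an independent study of that problem by Chen, Liao, Xiang and Xu. As observed in~\cite{Se}, however, the Todd class is always $1$ in positive amplitude. Nontrivial Todd classes, such as the Duflo element of a Lie algebra, lie outside that setting.

We ask whether invariance holds without any restriction on the amplitude. In general the classical locus is partitioned into \emph{leaves}. We call a morphism a \emph{weak equivalence} if it is a quasi-isomorphism on tangent complexes, a bijection on the sets of leaves, and a weak homotopy equivalence on each leaf (Definition~\ref{defn:WE}). In positive amplitude the leaves are points, and this is exactly the definition of~\cite{BLX1}. Nothing is assumed about the cohomology of functions.

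\begin{introthm}[Theorem~\ref{thm:Atiyah}, Theorem~\ref{thm:Kap}]\label{thm:A}
Weak equivalences between DG manifolds of arbitrary amplitude preserve the Atiyah class and the Todd class. They also preserve the whole Kapranov $L_\infty[1]$ algebra, up to quasi-isomorphisms that are multilinear over functions.
\end{introthm}

The poly-differential Hochschild cochains of a DG manifold can be totalised by direct products (first kind) or by direct sums (second kind). In positive amplitude, the cohomology of the second kind is shown in~\cite{Se} to be invariant as a Gerstenhaber algebra, by means of the Duflo--Kontsevich-type theorem. We treat both kinds, at the level of cochains and without a formality theorem.

\begin{introthm}[Theorem~\ref{thm:HH}]\label{thm:B}
If $\Psi:(\cM,Q)\to(\cN,R)$ is a weak equivalence, then the Hochschild cochain complexes of $\cM$ and $\cN$, of either kind, are quasi-isomorphic as brace algebras. In particular, Hochschild cohomology of either kind is invariant as a Gerstenhaber algebra.
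\end{introthm}

The second assertion of Theorem~\ref{thm:A} and Theorem~\ref{thm:B} go beyond~\cite{Se} even in positive amplitude. Both theorems rest on the following result of Whitehead type.

\begin{introthm}[Theorem~\ref{thm:coeff}, Theorem~\ref{thm:tensor}]\label{thm:C}
If $\Psi:(\cM,Q)\to(\cN,R)$ is a weak equivalence, then $\Gamma(\cE)\to\Gamma(\Psi^*\cE)$ is a quasi-isomorphism for every DG vector bundle $\cE$ over $\cN$. Moreover, $\Psi$ functorially induces isomorphisms on the cohomology of $(p,q)$-tensor fields for all $p,q\geq0$.
\end{introthm}

In positive amplitude, Theorem~\ref{thm:C} is due to Behrend--Liao--Xu~\cite{BLX2} for functions and to Seol~\cite{Se} for bundles and tensor fields; see also Cattaneo--Jiang~\cite{CJ}. In negative amplitude, the closest results known to us concern the pullback of a Lie algebroid along a surjective submersion with highly connected fibres~\cite{Cr,SpV,Me}. In mixed amplitude, Kotov, Laurent-Gengoux and Salnikov~\cite{KLS} proved acyclicity away from the classical locus and a local splitting theorem along the leaves.

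The argument of~\cite{Se} uses three features of positive amplitude: cohomology can be computed locally on the base, tensoring with a DG vector bundle preserves acyclicity, and DG manifolds form a category of fibrant objects. The first two already fail for $T[1]S^1$, and we do not use the third. Instead, we factor $\Psi$ through a tower of finite-dimensional DG manifolds $\cM\to\cM_1\to\cM_2\to\cdots$, where $\cM_k$ consists of broken paths with $k$ short steps. Near a classical point, each $\cM_k\to\cN$ is a product projection with acyclic fibre. The hypothesis on leaves makes the fibres over classical points of $\cN$ contractible in the limit $k\to\infty$, and Verdier duality then gives the first assertion of Theorem~\ref{thm:C}. The second follows from a fibrewise criterion for homotopy equivalences of DG vector bundles (Lemma~\ref{lem:contract}).

\section*{Notation}
The ground field is $\RR$. Manifolds are Hausdorff and second countable, graded manifolds have finite dimension, and vector bundles have finite rank. The bases of $\cM$ and $\cN$ are $M$ and $N$, and $f:M\to N$ is the base map of $\Psi:\cM\to\cN$. We often omit homological vector fields from the notation.

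\section{DG manifolds of arbitrary amplitude}

This section fixes our conventions and introduces weak equivalences.

\subsection{Graded manifolds and DG vector bundles}

A \textbf{graded manifold} $\cM=(M,\cA_\cM)$ has local coordinates consisting of smooth coordinates on $M$ and finitely many coordinates of nonzero degree. A function of degree $j$ is locally a formal power series of degree $j$ in the latter, with smooth coefficients. This is the convention of~\cite{Vy,KLS,LSX}. In positive or negative amplitude such a series is a polynomial, so we recover the definition used in~\cite{Se}. For mixed amplitude, see Remark~\ref{rem:sharp}.

A homogeneous function $a$ has a value $a(x)\in\RR$ at each $x\in M$, which is zero unless $|a|=0$. Let $\mathfrak m_x$ be the ideal of functions with value zero. The fibre of a graded vector bundle $\cE$ is $\cE_x=\Gamma(\cE)/\mathfrak m_x\Gamma(\cE)$. The degree zero part of $T_x\cM$ is $T_xM$, so a vector field $X$ of degree $0$ has an underlying vector field $\underline X$ on $M$. A morphism $\Psi$ is a \textbf{submersion} if $\Psi_*:T\cM\to\Psi^*T\cN$ is surjective on all fibres.

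Partitions of unity and connections exist. Modules of sections are finitely generated and projective, and a bundle map of degree $0$ that is invertible on all fibres is invertible. We also use the following two theorems.
\begin{enumerate}
\item A morphism that induces an isomorphism $T_x\cM\to T_{f(x)}\cN$ is an isomorphism near $x$ \cite[Theorem~4.30]{Vy}.
\item A vector field $X$ of degree $0$ has a flow, which covers the flow of $\underline X$ on its maximal domain and preserves every vector field commuting with $X$ \cite[Theorems~3.10 and~4.4]{SmV}.
\end{enumerate}

Let $(\cM,Q)$ be a DG manifold. A \textbf{DG vector bundle} is a graded vector bundle $\cE$ with a differential $D$ making $\Gamma(\cE)$ a DG module over $(\smooth\cM,Q)$. The differential of $T\cM$ is $[Q,-]$.

A point $x\in M$ is \textbf{classical} if $(Qa)(x)=0$ for all functions $a$. The classical points form a closed subset $Z_\cM$, the \textbf{classical locus}, and morphisms of DG manifolds preserve them. For $x\in Z_\cM$, the fibre $\cE_x$ of a DG vector bundle is a cochain complex. In particular we have the \textbf{tangent complex} $(T_x\cM,\partial)$. Up to signs it is dual to $(\mathfrak m_x/\mathfrak m_x^2,Q)$, and in positive amplitude it is the tangent complex of~\cite{BLX1}.

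\subsection{Leaves and weak equivalences}

For a vector field $v$ of degree $-1$, put $\rho(v)=\underline{[Q,v]}\in\XX(M)$. If $v$ has compact support, the flow of $[Q,v]$ consists of automorphisms of $(\cM,Q)$. Hence the flow of $\rho(v)$ preserves $Z_\cM$, as well as the linear space of all $\rho(w)$ with $w$ compactly supported.

By the Stefan--Sussmann theorem (\cite{Su}, \cite[\S3]{KMS}), the orbits of the group generated by these flows are connected immersed submanifolds with tangent spaces $\{\rho(v)_x : |v|=-1\}$. They are \emph{initial}: a smooth map to $M$ with image in an orbit is smooth as a map to that orbit. The orbits contained in $Z_\cM$ are called the \textbf{leaves} of $\cM$. For $x$ in a leaf $L$ we have
\[
\rho(v)_x=\partial(v_x),\qquad T_xL=\partial(T^{-1}_x\cM).
\]
Let $Z^\lf_\cM$ be the disjoint union of the leaves, each with its manifold topology.

\begin{lemma}\label{lem:leaves}
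A morphism of DG manifolds $\Psi:\cM\to\cN$ maps each leaf smoothly into a leaf.
\end{lemma}
\begin{proof}
Let $\gamma$ be an integral curve of some $\rho(v)$ in $Z_\cM$, and put $c=f\circ\gamma$. For $t$ near a given $t_0$, write $\Psi_*(v_{\gamma(t)})=\sum_i a^i(t)(w_i)_{c(t)}$ with smooth $a^i$ and with $w_i\in\XX(\cN)$ of degree $-1$. Applying $\partial$ gives $\dot c(t)=\sum_ia^i(t)\rho(w_i)_{c(t)}$. The time-dependent vector field on the right is tangent to the leaf through $c(t_0)$. By uniqueness of integral curves, $c$ stays in that leaf for $t$ near $t_0$. Thus $c$ lies in one leaf. Smoothness follows because leaves are initial.
\end{proof}

By the definition and Lemma~\ref{lem:leaves}, the leaves of a product are the products of leaves. The leaves of the restriction to an open set $U$ are the components of the manifolds $L\cap U$.

\begin{definition}\label{defn:WE}
A morphism of DG manifolds $\Psi:\cM\to\cN$ is \textbf{\'etale} if $T_x\cM\to T_{f(x)}\cN$ is a quasi-isomorphism for every $x\in Z_\cM$. It is a \textbf{weak equivalence} if it is \'etale and $Z^\lf_\cM\to Z^\lf_\cN$ is a weak homotopy equivalence.
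\end{definition}

\begin{example}\leavevmode
\begin{enumerate}
\item In positive amplitude $T_x^{-1}\cM=0$, so $Z^\lf_\cM$ is discrete. We recover the weak equivalences of~\cite{BLX1}.
\item The morphism $T[1]M\to T[1]N$ induced by $f$ is a weak equivalence exactly when $f$ is a homotopy equivalence.
\item Let $f:M\to N$ be transverse to the anchor of a Lie algebroid $A\to N$. Then $(f^!A)[1]\to A[1]$ is \'etale. It is a weak equivalence exactly when $f^{-1}(L)\to L$ is a weak homotopy equivalence for each leaf $L$.
\item Let a Lie group $G$ act on $N$, and let $\mu:N\to V$ be an equivariant map to a representation. The BRST manifold $\frakg[1]\times N\times V[-1]$ has mixed amplitude. Its leaves are the components of the orbits in $\mu^{-1}(0)$, and its tangent complexes are $\frakg\to T_yN\to V$. If $N=G\times_HM$ for a closed subgroup $H$ with $G/H$ contractible, then
\[
\mathfrak h[1]\times M\times V[-1]\longrightarrow\frakg[1]\times N\times V[-1]
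\]
is a weak equivalence, however singular $\mu^{-1}(0)$ may be.
\end{enumerate}
\end{example}

\begin{remark}\label{rem:sharp}
Three examples delimit the hypotheses.
\begin{enumerate}
\item \'Etaleness cannot be replaced by a quasi-isomorphism on functions (compare~\cite{Pr}). The Cartan cocycle defines a morphism $\mathfrak{sl}_2[1]\to\RR[3]$ that is a quasi-isomorphism on functions, and both bases are points. The target has zero Atiyah class. The Atiyah class of the source restricts at the base point to the Lie bracket, up to sign, and so is nonzero.
\item A bijection on leaves does not suffice for Theorem~\ref{thm:C}, as the \'etale morphism $T[1]S^1\to\mathrm{pt}$ shows.
\item In mixed amplitude Theorem~\ref{thm:C} needs power series. Take coordinates $x,y,\xi$ of degrees $2,-2,-1$ over a point, with $Q=(1-xy)\partial_\xi$. There are no classical points, so the inclusion of $\{x=y=0\}$ is a weak equivalence. On the cohomology of \emph{polynomial} functions it induces $\RR[x,x^{-1}]\to0$.
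\end{enumerate}
\end{remark}

\section{Cohomology and weak equivalences}

Here we prove Theorem~\ref{thm:C}, treating pullback bundles first and tensor fields afterwards.

\subsection{DG vector bundles and weak equivalences}

\begin{theorem}\label{thm:coeff}
Let $\Psi:\cM\to\cN$ be a weak equivalence, and let $\cE$ be a DG vector bundle over $\cN$. Then the pullback map $\Gamma(\cE)\to\Gamma(\Psi^*\cE)$ is a quasi-isomorphism.
\end{theorem}

The theorem reduces to the following special case, which is proved in the next subsection.

\begin{proposition}\label{prop:functions}
If $\Psi:\cM\to\cN$ is a weak equivalence, then $\Psi^*:\smooth\cN\to\smooth\cM$ is a quasi-isomorphism.
\end{proposition}

The reduction passes to a total space. Semi-direct products play a similar role for Lie groupoids in~\cite{dHOS}.

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
After an even shift, we may assume that local frames of $\cE$ have degrees at least $2$. Let $\widetilde\cN$ be the graded manifold with base $N$ whose functions of degree $j$ are $\prod_{r\geq0}\Gamma(S^r\cE)^j$. The differentials of $\smooth\cN$ and $\Gamma(\cE)$ extend to a homological vector field preserving the weight $r$. Define $\widetilde\cM$ in the same way from $\Psi^*\cE$, and let $\widetilde\Psi:\widetilde\cM\to\widetilde\cN$ be the induced morphism.

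The projection $\widetilde\cN\to\cN$ and the zero section are DG morphisms covering $\id_N$. By Lemma~\ref{lem:leaves}, $\widetilde\cN$ and $\cN$ have the same classical locus and the same leaves. The same holds for $\widetilde\cM$ and $\cM$. At a classical point $x$, the tangent map of $\widetilde\Psi$ is the direct sum of that of $\Psi$ and the identity of the complex $\cE_{f(x)}^\vee$. Hence $\widetilde\Psi$ is a weak equivalence, and $\widetilde\Psi^*$ is a quasi-isomorphism by Proposition~\ref{prop:functions}. Its direct summand of weight $1$ is the map in the statement.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:functions}}

Let $\cH^q_\cM$ be the $q$-th cohomology sheaf of $(\cA_\cM,Q)$. Near a non-classical point there is a function $a$ of degree $-1$ with $Qa$ invertible, and then $Q(a/Qa)=1$. So $\cH^q_\cM$ vanishes outside $Z_\cM$, and we regard it as a sheaf on $Z_\cM$ with the subspace topology. By Lemma~\ref{lem:SS}, it suffices to show that
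\begin{equation}\label{eq:E2}
\Psi^*:H^p(Z_\cN;\cH^q_\cN)\longrightarrow H^p(Z_\cM;\cH^q_\cM)
\end{equation}
is an isomorphism for all $p$ and $q$.

\subsubsection{\'Etale submersions}

Call a DG manifold $\cW$ \textbf{elementary} if it is a graded vector space with linear coordinates $s^i,t^i$, where $|t^i|=|s^i|+1$, and its homological vector field is $d=\sum_it^i\,\partial/\partial s^i$. The coordinates of degree $0$ are smooth coordinates on its base $W$, on which we fix a Euclidean norm. The classical locus is the linear subspace $S\subset W$ on which the $t^i$ of degree $0$ vanish. It is a single leaf, and all tangent complexes are acyclic.

For the structure of \'etale fibrations in positive amplitude, see~\cite{BLX2}.

\begin{lemma}\label{lem:local}
Let $\Psi:\cM\to\cN$ be an \'etale submersion, and let $x\in Z_\cM$. Then there is an elementary $\cW$ such that a neighbourhood of $x$ in $\cM$ is isomorphic over $\cN$ to a neighbourhood of $(f(x),0)$ in $\cN\times\cW$.
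\end{lemma}
\begin{proof}
The map $\mathfrak m_{f(x)}/\mathfrak m_{f(x)}^2\to\mathfrak m_x/\mathfrak m_x^2$ is an injective quasi-isomorphism, so its cokernel is acyclic. We can therefore choose homogeneous $a^i\in\mathfrak m_x$ such that the classes of the $a^i$ and the $Qa^i$ together form a basis of the cokernel. Take $\cW$ with $|s^i|=|a^i|$. The assignments $s^i\mapsto a^i$ and $t^i\mapsto Qa^i$ define a DG morphism $\cM\to\cW$. Together with $\Psi$, it gives a DG morphism $\cM\to\cN\times\cW$ that is invertible on cotangent spaces at $x$. Now apply the inverse function theorem.
\end{proof}

Topological submersions are defined in the appendix.

\begin{corollary}\label{cor:local}
Let $\Psi:\cM\to\cN$ be an \'etale submersion. Then the induced map $g:Z_\cM\to Z_\cN$ is a topological submersion, and its fibres are embedded submanifolds of $M$. Moreover, $g^{-1}\cH^q_\cN\to\cH^q_\cM$ is an isomorphism for all $q$.
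\end{corollary}
\begin{proof}
By Lemma~\ref{lem:local}, $g$ is locally the projection $Z_\cN\times S\to Z_\cN$. The dimension of $S$ is determined by the graded dimensions of $\cM$ and $\cN$. This proves the first assertion.

For the second, work on $U\times B\subset N\times W$, where $U$ is a chart and $B$ is a ball centred at $0$. Let $m_\tau$ be multiplication by $\tau$ on $\cW$, and put $\iota=\sum_is^i\,\partial/\partial t^i$. Then $[R+d,\iota]$ is the Euler vector field of $\cW$. Define, coefficient by coefficient,
\[
h(a)=\int_0^1m_\tau^*(\iota a)\,\frac{d\tau}{\tau}.
\]
The integrand is smooth at $\tau=0$ because $\iota a$ lies in the ideal generated by the $s^i$. We have $[R+d,h]=\id-m_0^*$. Hence $\cA_\cN(U)\to\cA_{\cN\times\cW}(U\times B)$ is a quasi-isomorphism, and we pass to stalks.
\end{proof}

\subsubsection{Spaces of broken paths}

We next construct a DG manifold of short paths in $\cN$. It is a DG analogue of the bi-submersions that Androulidakis and Skandalis~\cite{AS} build from generators of a singular foliation.

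\begin{lemma}\label{lem:path}
For every DG manifold $(\cN,R)$ there are an elementary $\cW$ and a smooth function $\varepsilon:N\to(0,\infty)$ with the following property. Let $\cP$ be the restriction of $\cN\times\cW$ to $\{(y,w):\|w\|<\varepsilon(y)\}$. Then there is an \'etale morphism $e:\cP\to\cN$ such that:
\begin{enumerate}
\item $e$ is the identity on $\cN\times\{0\}$, and at every point its tangent map is surjective on the directions tangent to $\cW$;
\item for each leaf $L$ of $\cN$, the base map of $e$ sends $P_L=\{(y,s)\in L\times S:\|s\|<\varepsilon(y)\}$ into $L$;
\item for each leaf $L$, there is a smooth map $\sigma$ from a neighbourhood of the diagonal of $L\times L$ to $S$ satisfying
\[
\sigma(y,y)=0,\qquad (y,\sigma(y,y'))\in P_L,\qquad e(y,\sigma(y,y'))=y'.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose finitely many homogeneous generators $v_i$ of the module $\XX(\cN)$, and take $\cW$ with $|s^i|=-|v_i|-1$. On $\cN\times\cW$, consider the vector field of degree $0$
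\[
X=\Big[R+d,\sum_is^iv_i\Big]=\sum_i\big(t^iv_i+(-1)^{|s^i|}s^i[R,v_i]\big).
\]
It commutes with $R+d$, and $\underline X$ vanishes on $N\times\{0\}$. So its flow $\theta_\tau$ exists for $0\le\tau\le1$ on a neighbourhood of $N\times\{0\}$, and there $\theta_1$ is an open embedding of DG manifolds. Put $e=\pr_\cN\circ\,\theta_1$. This morphism is \'etale because $\pr_\cN$ is.

Let $J$ be the ideal generated by all $s^i$ and $t^i$. The field $X$ annihilates these coordinates, so the flow fixes them and $X^2a\in J^2$ for $a\in\smooth\cN$. Taylor's formula in $\tau$ gives
\begin{equation}\label{eq:Taylor}
e^*a\equiv a+Xa\pmod{J^2}.
\end{equation}
Thus $e$ is the identity on $\cN\times\{0\}$, and its tangent map at $(y,0)$ sends $\partial/\partial t^i$ to $(v_i)_y$. These vectors span $T_y\cN$. Surjectivity is an open condition, so (i) holds for small enough $\varepsilon$.

The set $P_L$ is a leaf of $\cP$ containing $L\times\{0\}$, so (ii) follows from Lemma~\ref{lem:leaves}.

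By~\eqref{eq:Taylor}, the derivative of $e(y,-)$ at $0\in S$ is $s\mapsto\sum_{|v_i|=-1}s^i\rho(v_i)_y$. This maps $S$ onto $T_yL$. The orthogonal complements of its kernels form a vector subbundle $C\subset L\times S$. The map $(y,s)\mapsto(y,e(y,s))$ from $C\cap P_L$ to $L\times L$ is a local diffeomorphism along the zero section, and identifies the zero section with the diagonal. It is therefore a diffeomorphism between neighbourhoods of these submanifolds. Its inverse defines $\sigma$.
\end{proof}

Given an \'etale morphism $\Psi:\cM\to\cN$, we define $\Psi_k:\cM_k\to\cN$, with base map $f_k$, by induction from $\Psi_0=\Psi$. Let $\cM_{k+1}$ be the restriction of $\cM_k\times\cW$ to $\{(x,w):\|w\|<\varepsilon(f_k(x))\}$, and put
\[
\Psi_{k+1}=e\circ(\Psi_k\times\id).
\]
The projection $\pi_k:\cM_{k+1}\to\cM_k$ and the zero section $i_k:\cM_k\to\cM_{k+1}$ satisfy
\begin{equation}\label{eq:tower}
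\pi_k\circ i_k=\id,\qquad\Psi_{k+1}\circ i_k=\Psi_k.
\end{equation}
By Lemma~\ref{lem:path}, $\pi_k$ and $\Psi_{k+1}$ are \'etale submersions for all $k\geq0$. Write $Z_k=Z_{\cM_k}$, and let $g_k:Z_k\to Z_\cN$ be the restriction of $f_k$.

\begin{lemma}\label{lem:tower}
For all $k\geq0$ and all $p,q$, the maps
\[
g_k^{-1}\cH^q_\cN\to\cH^q_{\cM_k}\qquad\text{and}\qquad i_k^*:H^p(Z_{k+1};\cH^q_{\cM_{k+1}})\to H^p(Z_k;\cH^q_{\cM_k})
\]
are isomorphisms.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:local}, $\pi_k$ and $\Psi_{k+1}$ induce isomorphisms on the stalks of the cohomology sheaves at classical points. By~\eqref{eq:tower}, so do $i_k$ and $\Psi_k$. This proves the first assertion.

The map $Z_{k+1}\to Z_k$ induced by $\pi_k$ is a topological submersion whose fibres are balls in $S$. Lemma~\ref{lem:descent}, applied to a constant sequence, shows that $\pi_k^*:H^p(Z_k;\cH^q_{\cM_k})\to H^p(Z_{k+1};\cH^q_{\cM_{k+1}})$ is an isomorphism. Its inverse is $i_k^*$.
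\end{proof}

The hypothesis on leaves enters in the next lemma. The argument is modelled on the approximation of path spaces by broken geodesics~\cite[\S16]{Mi}.

\begin{lemma}\label{lem:fibres}
Suppose that $\Psi$ is a weak equivalence. Then all $\pi_k$ and $\Psi_k$ are weak equivalences. Moreover, for each $y\in Z_\cN$, the fibres $F_k=g_k^{-1}(y)$, $k\geq1$, satisfy $\varinjlim_kH_\bullet(F_k;\RR)\cong H_\bullet(\mathrm{pt};\RR)$.
\end{lemma}
\begin{proof}
Let $L$ be the leaf through $y$, and put $L_k=g_k^{-1}(L)$. By hypothesis, $L_0$ is a single leaf and $L_0\to L$ is a weak homotopy equivalence. Lemma~\ref{lem:path}(ii), applied to all leaves, gives
\[
L_{k+1}=\{(x,s)\in L_k\times S:\|s\|<\varepsilon(f_k(x))\}.
\]
By induction, $L_k$ is a single leaf of $\cM_k$. We give it its manifold topology. Then $\pi_k$ and $i_k$ are inverse homotopy equivalences between $L_{k+1}$ and $L_k$, so each $g_k:L_k\to L$ is a weak homotopy equivalence. As $L$ is arbitrary, this proves the first assertion.

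For $k\geq1$, the fibre $F_k$ is an embedded submanifold of the base of $\cM_k$, by Corollary~\ref{cor:local}, and it lies in the initial submanifold $L_k$. Hence $Z_k$ and $L_k$ induce the same topology on $F_k$.

Let $n\geq0$, let $D^n$ be the closed disc, and let $a:\partial D^n\to F_k$ be continuous. Since $g_k:L_k\to L$ is a weak homotopy equivalence, $a$ extends to a map $b:D^n\to L_k$ for which there is a homotopy $H:D^n\times[0,1]\to L$, relative to $\partial D^n$, from $g_k\circ b$ to the constant map $y$. Put $y_j(z)=H(z,j/m)$. By compactness, for large $m$ all pairs $(y_{j-1}(z),y_j(z))$ lie in the domain of $\sigma$. Define
\[
b'(z)=\big(b(z),\,\sigma(y_0(z),y_1(z)),\,\ldots,\,\sigma(y_{m-1}(z),y_m(z))\big).
\]
By Lemma~\ref{lem:path}(iii) and induction on $j$, the first $j+1$ entries form a point of $L_{k+j}$ lying over $y_j(z)$. Thus $b'$ maps $D^n$ to $F_{k+m}$. On $\partial D^n$ it equals $(a,0,\ldots,0)$.

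So some $F_k$ is nonempty (take $n=0$), and every sphere in $F_k$ bounds a disc in some $F_{k+m}$. The mapping telescope of the $F_k$ is therefore weakly contractible. Its homology is $\varinjlim_kH_\bullet(F_k;\RR)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:functions}]
Apply Lemma~\ref{lem:descent} to the maps $g_k:Z_k\to Z_\cN$, $k\geq1$, and the sheaf $\cH^q_\cN$. Its hypotheses hold by Corollary~\ref{cor:local} and Lemmas~\ref{lem:tower} and~\ref{lem:fibres}. Hence
\[
\Psi_1^*:H^p(Z_\cN;\cH^q_\cN)\to H^p(Z_1;\cH^q_{\cM_1})
\]
is an isomorphism. Composing with the isomorphism $i_0^*$ of Lemma~\ref{lem:tower} gives~\eqref{eq:E2}.
\end{proof}

\subsection{Tensor fields and weak equivalences}

For a morphism of DG manifolds $\Psi:\cM\to\cN$, consider the complexes
\[
\cT^{p,q}(\cM)=\Gamma\big(\Hom(T\cM^{\otimes q},T\cM^{\otimes p})\big),\qquad
\cT^{p,q}(\Psi)=\Gamma\big(\Hom(T\cM^{\otimes q},\Psi^*T\cN^{\otimes p})\big).
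\]
Following~\cite{Se}, we compare tensor fields by the cochain maps
\[
\cT^{p,q}(\cM)\xrightarrow{\ \alpha\ }\cT^{p,q}(\Psi)\xleftarrow{\ \beta\ }\cT^{p,q}(\cN),
\qquad\alpha(F)=\Psi_*^{\otimes p}\circ F,\quad\beta(G)=\Psi^*G\circ\Psi_*^{\otimes q}.
\]

\begin{theorem}\label{thm:tensor}
If $\Psi$ is \'etale, then $\alpha$ is a quasi-isomorphism. The maps
\[
\Psi^\sharp=H(\alpha)^{-1}\circ H(\beta):H^\bullet(\cT^{p,q}(\cN))\to H^\bullet(\cT^{p,q}(\cM))
\]
satisfy $(\Phi\circ\Psi)^\sharp=\Psi^\sharp\circ\Phi^\sharp$ for \'etale $\Phi$ and $\Psi$. If $\Psi$ is a weak equivalence, then $\beta$ is also a quasi-isomorphism, so $\Psi^\sharp$ is an isomorphism.
\end{theorem}

The proof uses the following criterion. In positive amplitude, Cattaneo and Jiang~\cite{CJ} reach the same conclusion for maps that are quasi-isomorphisms on global sections.

\begin{lemma}\label{lem:contract}
Let $\phi$ be a morphism of DG vector bundles over $\cM$ that is a quasi-isomorphism on the fibre at every classical point. Then $\phi$ is a $\smooth\cM$-linear homotopy equivalence.
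\end{lemma}
\begin{proof}
Let $(\cE,D)$ be the mapping cone of $\phi$. We must show that it is contractible. For any bundle endomorphism $h$ of degree $-1$, the commutator $[D,h]$ is a bundle endomorphism of degree $0$.

For each $x\in M$ there is such an $h$ with $[D,h]_x=\id$. Indeed, if $x$ is classical, extend a contraction of the acyclic complex $\cE_x$. Otherwise, let $h$ be multiplication by a function $a$ of degree $-1$ with $(Qa)(x)=1$.

Fix a metric on the ordinary vector bundle formed by the fibres $\cE_x$. We obtain a locally finite open cover $\{U_j\}$ of $M$ and endomorphisms $h_j$ such that $\|[D,h_j]_x-\id\|<1$ for $x\in U_j$. Choose a subordinate partition of unity $\chi_j\in\smooth\cM^0$ with nonnegative values, and put $h=\sum_j\chi_jh_j$. Then
\[
u:=[D,h]=\sum_j\chi_j[D,h_j]+\sum_jQ(\chi_j)h_j.
\]
The functions $Q(\chi_j)$ have degree $1$, so the last sum vanishes on every fibre. Hence $\|u_x-\id\|<1$ for all $x$, and $u$ is invertible. Since $u$ commutes with $D$, we get $[D,hu^{-1}]=\id$.
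\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
By Lemma~\ref{lem:contract}, $\Psi_*:T\cM\to\Psi^*T\cN$ is a $\smooth\cM$-linear homotopy equivalence. Hence composition with its tensor powers, on either side, is a homotopy equivalence. In particular $\alpha$ is one. The map $\beta$ is the pullback $G\mapsto\Psi^*G$ followed by such a composition. By Theorem~\ref{thm:coeff}, it is a quasi-isomorphism when $\Psi$ is a weak equivalence.

For functoriality, suppose that $[F]=\Psi^\sharp[G]$ and $[G]=\Phi^\sharp[K]$. Then
\[
\alpha_{\Phi\Psi}F-\beta_{\Phi\Psi}K
=(\Psi^*\Phi_*)^{\otimes p}\circ(\alpha_\Psi F-\beta_\Psi G)+\Psi^*(\alpha_\Phi G-\beta_\Phi K)\circ\Psi_*^{\otimes q},
\]
and both terms on the right are coboundaries.
\end{proof}

\begin{remark}\label{rem:sym}
The maps $\alpha$ and $\beta$ commute with permutations of tensor factors. So Theorem~\ref{thm:tensor} also holds for tensor products of symmetric and exterior powers. On differential forms, $\Psi^\sharp$ is the usual pullback. In positive amplitude, $\Psi^\sharp$ is the identification of~\cite{Se}: this holds by definition for acyclic linear fibrations, and then in general by functoriality.
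\end{remark}

\section{Atiyah class, Kapranov algebra, and Hochschild cochains}

\subsection{Atiyah class and Todd class}

We recall the definitions from~\cite{MSX}. A connection $\nabla$ on a DG vector bundle $(\cE,D)$ over $(\cM,Q)$ has the Atiyah cocycle
\[
\At^\nabla(X,s)=D\nabla_Xs-\nabla_{[Q,X]}s-(-1)^{|X|}\nabla_XDs.
\]
This is a tensor of degree $1$, and its class in $H^1(\Gamma(T^\vee\cM\otimes\End\cE))$ does not depend on $\nabla$. For $\cE=T\cM$ we obtain the \textbf{Atiyah class} $\at_\cM\in H^1(\cT^{1,2}(\cM))$. The \textbf{Todd class} is
\begin{equation}\label{eq:Todd}
\td_\cM=\Ber\Big(\frac{\at_\cM}{1-e^{-\at_\cM}}\Big)=\exp\Big(-\sum_{k\geq1}\frac{B_k}{k\cdot k!}\str(\at_\cM^k)\Big)\in\prod_{k\geq0}H^k(\Omega^k(\cM)).
\end{equation}
Here the $B_k$ are the Bernoulli numbers, with $B_1=-1/2$, and the differential on $\Omega^k(\cM)$ is the Lie derivative along $Q$.

We can now prove our main theorem.

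\begin{theorem}\label{thm:Atiyah}
Let $\Psi:(\cM,Q)\to(\cN,R)$ be an \'etale morphism of DG manifolds of arbitrary amplitude. Then
\[
\Psi^\sharp(\at_\cN)=\at_\cM\qquad\text{and}\qquad\Psi^\sharp(\td_\cN)=\td_\cM.
\]
In particular, if $\Psi$ is a weak equivalence, the isomorphisms of Theorem~\ref{thm:tensor} identify the Atiyah classes and the Todd classes of $\cM$ and $\cN$.
\end{theorem}

Given Theorem~\ref{thm:tensor}, the proof is the classical naturality argument for Atiyah classes~\cite{At,Ka}. For related comparisons using contractions of DG vector bundles, see~\cite{CXX,Li}.

\begin{proof}
Choose any affine connections $\nabla^\cM$ and $\nabla^\cN$. Let $\widetilde\nabla$ be the pullback of $\nabla^\cN$ to $\Psi^*T\cN$, and write $\phi=\Psi_*$. If $\phi X=\sum_ia_i\otimes Y_i$, then
\[
\widetilde\nabla_X(1\otimes Y)=\sum_ia_i\otimes\nabla^\cN_{Y_i}Y,\qquad
\phi[Q,X]=\sum_i\big(Qa_i\otimes Y_i+(-1)^{|a_i|}a_i\otimes[R,Y_i]\big).
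\]
In $\At^{\widetilde\nabla}(X,1\otimes Y)$ the terms containing $Qa_i$ cancel, leaving $\sum_i(-1)^{|a_i|}a_i\otimes\At^{\nabla^\cN}(Y_i,Y)$. By tensoriality,
\begin{equation}\label{eq:pullAt}
\At^{\widetilde\nabla}(X,s)=(\Psi^*\At^{\nabla^\cN})(\phi X,s)\qquad\text{for all }s\in\Gamma(\Psi^*T\cN).
\end{equation}
The expression $\Theta(X,Y)=\widetilde\nabla_X(\phi Y)-\phi(\nabla^\cM_XY)$ defines an element of degree $0$ of $\cT^{1,2}(\Psi)$. Since $\phi$ is a cochain map, the differential of $\Theta$ is
\begin{equation}\label{eq:natAt}
(X,Y)\longmapsto\At^{\widetilde\nabla}(X,\phi Y)-\phi\big(\At^{\nabla^\cM}(X,Y)\big).
\end{equation}
By~\eqref{eq:pullAt}, this equals $\beta(\At^{\nabla^\cN})-\alpha(\At^{\nabla^\cM})$. Hence $\Psi^\sharp(\at_\cN)=\at_\cM$.

For the Todd class, we work in the cohomology of differential forms with values in bundle maps. Let $a$ be the class of $\At^{\widetilde\nabla}$, and let $\psi$ be a homotopy inverse of $\phi$, given by Lemma~\ref{lem:contract}. Since~\eqref{eq:natAt} is exact, $[\phi]\at_\cM=a[\phi]$. Therefore $\at_\cM^k=[\psi]a^k[\phi]$. The supertrace is a cochain map and is cyclic, so
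\[
\str(\at_\cM^k)=\str(a^k[\phi][\psi])=\str(a^k)=\Psi^\sharp\str(\at_\cN^k),
\]
where the last equality is~\eqref{eq:pullAt}. Pullback of forms is multiplicative, and~\eqref{eq:Todd} gives the result.
\end{proof}

\subsection{Kapranov \texorpdfstring{$L_\infty[1]$}{L-infinity[1]} algebras}

Let $\cD(\cM)$ be the left $\smooth\cM$-module of differential operators of finite order. It is a DG coalgebra over $(\smooth\cM,Q)$, with differential $[Q,-]$ and coproduct $(\Delta P)(a,b)=P(ab)$. A torsion-free affine connection determines an isomorphism of $\smooth\cM$-coalgebras
\[
\pbw:\Gamma(S\,T\cM)\to\cD(\cM)
\]
which is the identity on functions and on vector fields. Transporting $[Q,-]$ along it gives the \textbf{Kapranov $L_\infty[1]$ algebra} $\Kap(\cM)$ on $\XX(\cM)$ \cite{MSX,SSX}. Its unary bracket is $[Q,-]$, its binary bracket is the Atiyah cocycle up to sign, and all brackets of arity at least $2$ are $\smooth\cM$-multilinear.

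Over $\RR$ this algebra is always homotopy abelian~\cite{BSSX}. The multilinearity over functions in the next theorem is therefore essential.

\begin{theorem}\label{thm:Kap}
Let $\Psi:\cM\to\cN$ be a weak equivalence. For any torsion-free affine connections on $\cM$ and $\cN$, there are $L_\infty[1]$ quasi-isomorphisms
\[
\Kap(\cM)\longrightarrow\smooth\cM\otimes_{\smooth\cN}\Kap(\cN)\longleftarrow\Kap(\cN).
\]
The left one is $\smooth\cM$-multilinear, with linear part $\Psi_*$. The right one is the strict $\smooth\cN$-linear morphism $Y\mapsto1\otimes Y$.
\end{theorem}
\begin{proof}
Put $\cD(\Psi)=\smooth\cM\otimes_{\smooth\cN}\cD(\cN)$. Sending $a\otimes P$ to $a\,\Psi^*\circ P$ identifies $\cD(\Psi)$ with a space of operators $\smooth\cN\to\smooth\cM$; injectivity is seen by evaluating on monomials in local coordinates. In the same way, its tensor powers over $\smooth\cM$ are spaces of multilinear operators. In these terms, the differential of $\cD(\Psi)$ is $P\mapsto Q\circ P-(-1)^{|P|}P\circ R$, and its coproduct is again $(\Delta P)(a,b)=P(ab)$.

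By the chain rule, $P\mapsto P\circ\Psi^*$ defines a $\smooth\cM$-linear map
\begin{equation}\label{eq:push}
\cD(\cM)\to\cD(\Psi).
\end{equation}
It preserves the filtration by order and induces $S^m(\Psi_*)$ on symbols of order $m$. Since $\Psi^*$ is a morphism of unital DG algebras, \eqref{eq:push} is a morphism of coaugmented DG coalgebras. Conjugating it by the two maps $\pbw$ gives the left morphism. The right one is extension of scalars. Their linear parts are $\alpha$ and $\beta$ for $(p,q)=(1,0)$, which are quasi-isomorphisms by Theorem~\ref{thm:tensor}.
\end{proof}

\subsection{Hochschild cochains}

Let $C^p(\cM)=\cD(\cM)^{\otimes p}$, with tensor products over $\smooth\cM$, be the space of $p$-differential operators. The Hochschild differential and the internal differential induced by $Q$ make $C^\bullet(\cM)$ a double complex. Write $C_\Pi(\cM)$ and $C_\oplus(\cM)$ for its product and sum totalisations, and $\HH_\Pi(\cM)$ and $\HH_\oplus(\cM)$ for their cohomologies.

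Both complexes are brace algebras. The operations are the cup product and the braces $P\{P_1,\ldots,P_r\}$, which are the signed sums of all order-preserving insertions of $P_1,\ldots,P_r$ into the arguments of $P$. They induce the Gerstenhaber algebra structure on cohomology.

\begin{theorem}\label{thm:HH}
Let $\Psi:\cM\to\cN$ be a weak equivalence, and let $\star\in\{\Pi,\oplus\}$. Then $C_\star(\cM)$ and $C_\star(\cN)$ are joined by a zigzag of quasi-isomorphisms of brace algebras. The resulting isomorphism of Gerstenhaber algebras $\Psi^\sharp:\HH_\star(\cN)\to\HH_\star(\cM)$ depends only on $\Psi$ and is functorial.
\end{theorem}

The spaces $C^p(\Psi)=\cD(\Psi)^{\otimes p}$ form a double complex of Hochschild cochains of $\smooth\cN$ with values in $\smooth\cM$. There are morphisms of double complexes
\[
C^\bullet(\cM)\xrightarrow{\ \alpha\ }C^\bullet(\Psi)\xleftarrow{\ \beta\ }C^\bullet(\cN),\qquad
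\alpha(P)=P\circ(\Psi^*)^{\otimes p},\quad\beta(P')=\Psi^*\circ P'.
\]

\begin{lemma}\label{lem:HH}
If $\Psi$ is a weak equivalence, then $\alpha$ and $\beta$ are quasi-isomorphisms for both totalisations. If $\Psi$ is a submersion, then $\alpha$ is surjective.
\end{lemma}
\begin{proof}
The three double complexes come from cosimplicial cochain complexes, whose codegeneracies insert the function $1$. The homotopies in the normalisation theorem are natural, so for either totalisation we may pass to the normalised cochains $\overline C^p$. These are the cochains that vanish whenever an argument is $1$.

Let $F_m\overline C^p$ be spanned by the tensors $P_1\otimes\cdots\otimes P_p$ whose orders have sum at most $m$. Both differentials preserve this filtration, and $F_m\overline C^p=0$ for $p>m$. With its internal differential, $F_m\overline C^p/F_{m-1}\overline C^p$ is
\[
\bigoplus_{\substack{m_1+\cdots+m_p=m\\ m_i\geq1}}\Gamma(S^{m_1}\cE\otimes\cdots\otimes S^{m_p}\cE),
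\]
where $\cE$ is $T\cM$, $\Psi^*T\cN$ or $T\cN$, respectively. On these quotients $\alpha$ and $\beta$ are the quasi-isomorphisms of Remark~\ref{rem:sym}. By induction on $m$, they are quasi-isomorphisms on each $F_m\overline C^p$.

For fixed $m$ only finitely many $p$ occur, so $\alpha$ and $\beta$ are quasi-isomorphisms on the total complex of $F_m\overline C^\bullet$. Taking the union over $m$ settles the case $\star=\oplus$.

Taking instead the union over $m$ for fixed $p$, we see that the cones of $\alpha$ and $\beta$ have acyclic columns. A cocycle $(c_0,c_1,\ldots)$ in the product totalisation of such a cone then has a primitive, found successively for $p=0,1,\ldots$. This settles the case $\star=\Pi$.

If $\Psi$ is a submersion, then~\eqref{eq:push} is surjective on symbols, hence surjective. So are its tensor powers.
\end{proof}

The proof below is a cochain-level version of the use of $\Psi$-related poly-vector fields in~\cite{Se}.

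\begin{proof}[Proof of Theorem~\ref{thm:HH}]
Define $\Psi^\sharp=H(\alpha)^{-1}\circ H(\beta)$. Functoriality follows, as in Theorem~\ref{thm:tensor}, from the identity
\[
\alpha_{\Phi\Psi}P-\beta_{\Phi\Psi}P''=(\alpha_\Psi P-\beta_\Psi P')\circ(\Phi^*)^{\otimes\bullet}+\Psi^*\circ(\alpha_\Phi P'-\beta_\Phi P'').
\]

Suppose first that $\Psi$ is a submersion, and put
\[
B=\{(P,P')\in C_\star(\cM)\times C_\star(\cN):\alpha(P)=\beta(P')\}.
\]
The condition says that $P(\Psi^*a_1,\ldots,\Psi^*a_p)=\Psi^*P'(a_1,\ldots,a_p)$ in every arity. It is preserved by the differential, by cup products and by insertions, so $B$ is a brace subalgebra. By Lemma~\ref{lem:HH}, the projection $B\to C_\star(\cN)$ is surjective with acyclic kernel $\ker\alpha$, and is thus a quasi-isomorphism. Since $\alpha$ and $\beta$ are quasi-isomorphisms, so is $B\to C_\star(\cM)$. These two projections form a zigzag inducing $\Psi^\sharp$.

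In general, consider $\cM\xleftarrow{\pi_0}\cM_1\xrightarrow{\Psi_1}\cN$. Both morphisms are submersions, and they are weak equivalences by Lemma~\ref{lem:fibres}. Concatenating their zigzags gives the required one. The section $i_0$ of $\pi_0$ is also a weak equivalence, so by~\eqref{eq:tower} and functoriality this zigzag induces $(\pi_0^\sharp)^{-1}\circ\Psi_1^\sharp=i_0^\sharp\circ\Psi_1^\sharp=\Psi^\sharp$.
\end{proof}

\appendix
\section{Sheaf cohomology}

\subsection{Cohomology sheaves of DG manifolds}

The complex $\cA_\cM$ may be unbounded in both directions, so we spell out the following standard comparison.

\begin{lemma}\label{lem:SS}
If a morphism of DG manifolds $\Psi:\cM\to\cN$ induces isomorphisms~\eqref{eq:E2} for all $p$ and $q$, then $\Psi^*:\smooth\cN\to\smooth\cM$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Fix $n\geq\max(\dim M,\dim N)$. Sheaf cohomology on $M$ and on $N$ vanishes above degree $n$. Hence the canonical truncation $G^0\to\cdots\to G^n$ of the Godement resolution is an acyclic resolution, and each functor $\Gamma\circ G^p$ is exact.

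The double complex $\Gamma(M;G^p\cA^q_\cM)$ has finitely many columns, so both of its spectral sequences converge. The sheaves $\cA^q_\cM$ are fine, so its total complex is quasi-isomorphic to $\smooth\cM$. The other spectral sequence has $E_2^{p,q}=H^p(M;\cH^q_\cM)=H^p(Z_\cM;\cH^q_\cM)$. The same holds for $\cN$. The morphism $\Psi$ induces a map of these double complexes, which is an isomorphism on $E_2$ by hypothesis.
\end{proof}

\subsection{Descent along a sequence of submersions}

All spaces in this subsection are closed subsets of manifolds, and all sheaves are sheaves of real vector spaces. A continuous map $g:X\to Y$ is a \textbf{topological submersion} if, for some $d$, every point of $X$ has an open neighbourhood homeomorphic over $Y$ to $U\times\RR^d$, with $U\subset Y$ open.

We use Verdier duality in the following form \cite[Theorem~3.1.5 and Proposition~3.3.2]{KS}. The functor $Rg_!:D^+(X)\to D^+(Y)$ has a right adjoint $g^!$. For a topological submersion, $\omega_g=g^!\RR_Y$ is locally isomorphic to $\RR_X[d]$, and $g^!\cF\cong g^{-1}\cF\otimes\omega_g$ naturally in $\cF$.

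For a constant sequence, the next lemma is essentially \cite[Proposition~3.3.9]{KS}.

\begin{lemma}\label{lem:descent}
Let $g_k:X_k\to Y$, $k\geq1$, be topological submersions, let $i_k:X_k\to X_{k+1}$ be continuous maps over $Y$, and let $\cG$ be a sheaf on $Y$. Assume that:
\begin{enumerate}
\item $\varinjlim_kH_\bullet(g_k^{-1}(y);\RR)\cong H_\bullet(\mathrm{pt};\RR)$ for every $y\in Y$;
\item $i_k^*:H^\bullet(X_{k+1};g_{k+1}^{-1}\cG)\to H^\bullet(X_k;g_k^{-1}\cG)$ is an isomorphism for every $k$.
\end{enumerate}
Then $g_1^*:H^\bullet(Y;\cG)\to H^\bullet(X_1;g_1^{-1}\cG)$ is an isomorphism.
\end{lemma}
\begin{proof}
Put $K_k=Rg_{k!}\,\omega_{g_k}$. Since $\omega_{g_k}$ is invertible, Verdier duality gives
\begin{equation}\label{eq:rep}
\Hom(K_k,\cF[n])\cong\Hom(\omega_{g_k},g_k^{-1}\cF[n]\otimes\omega_{g_k})\cong H^n(X_k;g_k^{-1}\cF),
\end{equation}
naturally in $\cF\in D^+(Y)$. By the Yoneda lemma, $i_k^*$ and $g_k^*$ are induced by compatible morphisms $K_k\to K_{k+1}$ and $K_k\to\RR_Y$. Let $K$ be the homotopy colimit of the $K_k$ in the unbounded derived category, defined by the triangle
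\[
\bigoplus_kK_k\xrightarrow{\ \id-\mathrm{shift}\ }\bigoplus_kK_k\longrightarrow K\xrightarrow{+1}.
\]
Its cohomology sheaves are the colimits of those of the $K_k$. The morphisms $K_k\to\RR_Y$ extend to a morphism $c:K\to\RR_Y$.

In~\eqref{eq:rep}, take for $\cF$ the skyscraper sheaf with stalk $\RR$ at $y$. This identifies the dual of $H^{-n}((K_k)_y)$ with $H^n(g_k^{-1}(y);\RR)$, compatibly with the transition maps. The fibres are topological manifolds, so their sheaf cohomology is dual to their singular homology. Hence
\[
H^{-n}(K_y)^\vee\cong\varprojlim_kH^n(g_k^{-1}(y);\RR)\cong\Big(\varinjlim_kH_n(g_k^{-1}(y);\RR)\Big)^\vee.
\]
Under this identification, the dual of $H^{-n}(c_y)$ is the pullback from $H^n(\mathrm{pt};\RR)$. By (i) it is an isomorphism. Therefore $c$ is a quasi-isomorphism.

Applying $\Hom(-,\cG[n])$ to the triangle now gives an exact sequence
\[
0\to{\varprojlim_k}^1H^{n-1}(X_k;g_k^{-1}\cG)\to H^n(Y;\cG)\to\varprojlim_kH^n(X_k;g_k^{-1}\cG)\to0.
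\]
By (ii), the first term vanishes and the last is $H^n(X_1;g_1^{-1}\cG)$.
\end{proof}

\end{document}
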